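# Nonarchimedean quadratic Lagrange spectra and Liouville's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parkkonen and Paulin proved, using Bruhat–Tits trees, that the quadratic Lagrange spectrum of a quadratic power series over $\mathbf F_q$ is bounded by $q^{-2}$ and contains a Hall ray. Bugeaud gave a second proof by continued fractions. We give a short proof which needs neither tool and shows that the ray contains $q^{-m}$ as soon as $m$ reaches the degree of the discriminant. We then give short proofs of Bugeaud's further theorems and correct a statement on Hurwitz constants.

## 1. Introduction

The classical Lagrange spectrum records how well irrational real numbers can be approximated by rationals. Hall [5] showed that it contains a half-line; see [4] for the general theory. Parkkonen and Paulin [8] replaced the rationals by the modular orbit of a real quadratic number, and the resulting spectra were studied by Bugeaud [2], Pejković [11] and Lin [7]. We are concerned with their analogues for power series, introduced in [10] and taken up by Bugeaud in [3]. Statements from these two papers are quoted from their arXiv versions.

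Let $q$ be any prime power. Put $R=\mathbf F_q[Y]$, $K=\mathbf F_q(Y)$ and $\widehat K=\mathbf F_q((Y^{-1}))$, with $|P|=q^{\deg P}$ for $P$ in $R$. The group $\Gamma=\mathrm{PGL}_2(R)$ acts on $\widehat K\cup\{\infty\}$ by homographies.

A power series $\beta\in\widehat K$ of degree two over $K$ is separable. Indeed, in characteristic $2$, if $\beta^2$ were in $K$, it would have derivative zero and so be a square in $K$. We write $\beta^\sigma$ for the conjugate of $\beta$ and set
$$r(\beta)=|\beta-\beta^\sigma|\in q^{\mathbf Z}.$$
For a quadratic $\alpha$, let $\Theta_\alpha=\Gamma\cdot\{\alpha,\alpha^\sigma\}$. For $f$ in $\widehat K\setminus(K\cup\Theta_\alpha)$, let
$$c_\alpha(f)=\liminf_{\beta\in\Theta_\alpha,\ r(\beta)\to0}\frac{|f-\beta|}{r(\beta)}.$$
The set of values of $c_\alpha$ is the *quadratic Lagrange spectrum* $\mathrm{Sp}(\alpha)$, and its maximum is the *Hurwitz constant* $\mathrm{Hw}(\alpha)$. The spectrum contains $0$, since $c_\alpha$ vanishes almost everywhere [6, Theorem 1.6].

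Our main purpose is to give a simple proof of Theorem 1.1 of [3] and [10], in the following sharper form.

**Theorem 1.1.** *Let $\alpha\in\widehat K$ be quadratic over $K$ and a root of $AX^2+BX+C$, where $A,B,C\in R$ and $A\neq0$. Put $\Delta=B^2-4AC$.*

*(1) (Upper bound) We have $\mathrm{Hw}(\alpha)\le q^{-2}$.*

*(2) (Hall's ray) For every integer $m\ge\deg\Delta$, the number $q^{-m}$ lies in $\mathrm{Sp}(\alpha)$.*

Suppose that the continued fraction of $\alpha$ has period $b_1,\dots,b_s$, and let $d=\max\deg b_i$. Theorem 4.3 of [3] gives the range $m\ge2d(s+1)$, and this is contained in (2). Indeed, without changing $\Theta_\alpha$, we may replace $\alpha$ by a complete quotient fixed by $M=\prod_{i=1}^s\left(\begin{smallmatrix}b_i&1\\1&0\end{smallmatrix}\right)$. The fixed point equation has discriminant $(\operatorname{tr}M)^2-4\det M$, of degree $2\sum\deg b_i\le2ds$. For $\alpha=[0;Y,Y,\dots]$ this degree is $2$, so we also recover the fact that its spectrum is $\{0\}\cup\{q^{-m}:m\ge2\}$.

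The proof of the Hall ray in [10] takes place in the Bruhat–Tits tree. It uses a loxodromic element fixing $\alpha$ and bounds the overlaps between translates of its axis by means of vertex stabilizers. The proof in [3] uses the analogues of the theorems of Lagrange, Galois and Serret, reduces to a special family of approximants, and then analyses explicit periodic words.

The proof below uses only Dirichlet's theorem, one norm inequality and the pigeonhole principle. From [10] we keep the idea of repeatedly following an element of $\Theta_\alpha$ and leaving it after exactly $m$ steps. The simplification comes from always following an element for which $r$ is as large as possible. Only elements with the same value of $r$ can then interfere, and they block at most $q-1$ of the $q$ choices for the next coefficient of $f$.

The remaining results are complements and play no part in the proof of Theorem 1.1.

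**Theorem 1.2.** *We have $\mathrm{Hw}(\alpha)=q^{-2}$ if and only if either all or none of the partial quotients in the period of $\alpha$ have degree one.*

The "if" part is Proposition 4.2 (3) of [3]. The "only if" part corrects Theorem 1.2 of [3] and [10], according to which $\mathrm{Hw}(\alpha)=q^{-2}$ whenever the period has length at most $q-1$. For $q\ge3$, the series $[0;\overline{Y,Y^2}]$ is a counterexample. The reason is that $\Theta_\alpha$ is stable under multiplication by $\mathbf F_q^\times$.

The next two theorems, and the existence of spectra with any given number of gaps, are due to Bugeaud [3]. A *gap* is a power of $q$ which is less than $\mathrm{Hw}(\alpha)$ and not in $\mathrm{Sp}(\alpha)$.

**Theorem 1.3.** *Every nonzero element of $\mathrm{Sp}(\alpha)$ is the value of $c_\alpha$ at a quadratic power series.*

**Theorem 1.4.** *Each of the numbers $q^{-m}$, $m\ge2$, is a Hurwitz constant.*

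**Theorem 1.5.** *For every $\ell\ge1$, some quadratic Lagrange spectrum has exactly $\ell$ gaps, namely $q^{-3},q^{-5},\dots,q^{-2\ell-1}$.*

Section 2 contains three short lemmas, from which Theorem 1.1 is deduced in Section 3. Continued fractions enter only in Sections 4 and 5, where Theorems 1.2 to 1.5 are proved.

## 2. Auxiliary lemmas on the orbit of a quadratic power series

We keep the notation of Theorem 1.1 and write $\Theta=\Theta_\alpha$. Note that $|\Delta|=|A|^2r(\alpha)^2$. An element $g(z)=(az+b)/(cz+d)$ of $\Gamma$ commutes with the automorphism $\sigma$ of $K(\alpha)$ and satisfies
$$|g(z)-g(z')|=\frac{|z-z'|}{|cz+d|\,|cz'+d|}.\tag{2.1}$$
All balls are closed, with radius in $q^{\mathbf Z}$. A ball of radius $\rho$ is the disjoint union of $q$ balls of radius $\rho/q$.

The first lemma is Liouville's classical argument, applied to a cross-ratio. Such cross-ratios are used as relative heights in [9] and [1, Section 18.2].

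**Lemma 2.1.** *For distinct $\beta,\gamma$ in $\Theta$, we have*
$$|\beta-\gamma|\,|\beta^\sigma-\gamma^\sigma|\ge\frac{r(\beta)\,r(\gamma)}{|\Delta|}.$$
*In particular, taking $\gamma=\beta+1$, we get $r(\beta)\le|\Delta|^{1/2}$.*

*Proof.* Write $\beta=u/v$, where $u=a\theta+b$, $v=c\theta+d$, $\theta\in\{\alpha,\alpha^\sigma\}$, and $a,b,c,d\in R$ satisfy $|ad-bc|=1$. By (2.1), $r(\beta)=r(\alpha)/|vv^\sigma|$. Write $\gamma=u'/v'$ in the same way, with $\theta'$ in place of $\theta$.

The nonzero element $z=uv'-u'v$ is an $R$-linear combination of $1,\theta,\theta',\theta\theta'$. Hence $zz^\sigma$ is a symmetric polynomial over $R$ in $\alpha$ and $\alpha^\sigma$, of degree at most $2$ in each. It is therefore a polynomial of total degree at most $2$ in $\alpha+\alpha^\sigma=-B/A$ and $\alpha\alpha^\sigma=C/A$. Thus $A^2zz^\sigma$ is a nonzero element of $R$, and
$$|\beta-\gamma|\,|\beta^\sigma-\gamma^\sigma|=\frac{|zz^\sigma|}{|vv^\sigma|\,|v'v'^\sigma|}\ge\frac{r(\beta)\,r(\gamma)}{|A|^2\,r(\alpha)^2}.\qquad\square$$

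Call $\tau\in\Theta$ *reduced* if $|\tau^\sigma|<1<|\tau|$. The next proof is the usual reduction argument for indefinite binary forms.

**Lemma 2.2.** *The set $\Theta$ contains a reduced element. Consequently, $|\Delta|>1$.*

*Proof.* By Lemma 2.1, there is a $\tau\in\Theta$ with $r(\tau)$ maximal. Subtracting a polynomial, we may assume that $|\tau^\sigma|<1$. From $r(\tau)\ge r(1/\tau)=r(\tau)/|\tau\tau^\sigma|$ we get $|\tau|>1$. Finally, $|\Delta|^{1/2}\ge r(\tau)=|\tau|$. $\square$

**Lemma 2.3.** *Let $\rho\in q^{\mathbf Z}$. A ball of radius at most $\rho/|\Delta|$ contains at most $q-1$ elements $\beta$ of $\Theta$ with $r(\beta)=\rho$.*

*Proof.* Let $\beta_1,\dots,\beta_k$ be distinct such elements. As the radius is less than $\rho$, the series $\beta_i^\sigma-\beta_1$ all have absolute value $\rho$. By Lemma 2.1, their mutual distances are at least $\rho$. So their leading coefficients are distinct elements of $\mathbf F_q^\times$. $\square$

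Since $r$ is bounded on $\Theta$, it follows that for each $\eta>0$ a bounded set contains only finitely many $\beta\in\Theta$ with $r(\beta)\ge\eta$. Hence
$$\text{if }\beta_n\in\Theta\text{ and }\beta_n\to f\notin\Theta,\text{ then }r(\beta_n)\to0.\tag{2.2}$$

## 3. Upper bound and Hall's ray for an arbitrary $\alpha$

*Proof of Theorem 1.1 (1).* Let $f\in\widehat K\setminus K$. By Dirichlet's theorem, there are coprime $P,Q\in R$ with $|Q|$ arbitrarily large and $|f-P/Q|<|Q|^{-2}$. (For every $n$, linear algebra gives a nonzero $Q$ of degree at most $n$ such that $Qf$ has no terms in $Y^{-1},\dots,Y^{-n}$.)

Choose $P',Q'\in R$ with $PQ'-P'Q=1$ and $|Q'|<|Q|$. Take a reduced $\tau\in\Theta$ and put $\beta=(P\tau+P')/(Q\tau+Q')\in\Theta$. Then
$$\Bigl|\beta-\frac PQ\Bigr|=\frac1{|Q|\,|Q\tau+Q'|}<\frac1{|Q|^2}<\frac1{|Q|\,|Q\tau^\sigma+Q'|}=\Bigl|\beta^\sigma-\frac PQ\Bigr|.$$
The ultrametric inequality gives
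$$|f-\beta|<|Q|^{-2}<r(\beta).$$
Each strict inequality gains a factor $q$, so $|f-\beta|\le q^{-2}r(\beta)$. As $|Q|\to\infty$ we have $\beta\to f$. If $f\notin\Theta$, then (2.2) gives $c_\alpha(f)\le q^{-2}$. $\square$

This argument also shows that $\Theta$ is dense in $\widehat K\setminus K$, and hence in $\widehat K$.

*Proof of Theorem 1.1 (2).* Let $m\ge\deg\Delta$ and put $\varepsilon(\gamma)=q^{-m}r(\gamma)$ for $\gamma\in\Theta$. Call a ball $D$ *admissible* if its radius is at least $\varepsilon(\gamma)$ for every $\gamma\in D\cap\Theta$. Since $\varepsilon\le1$ by Lemma 2.1, the unit ball $D_0$ is admissible.

Given an admissible ball $D_j$, choose $\beta_j$ in the nonempty set $D_j\cap\Theta$ with $\varepsilon_j:=\varepsilon(\beta_j)$ maximal. The ball of radius $\varepsilon_j$ about $\beta_j$ lies in $D_j$ and splits into $q$ balls of radius $\varepsilon_j/q$. By Lemma 2.3, one of them contains no $\gamma\in\Theta$ with $\varepsilon(\gamma)=\varepsilon_j$. Call it $D_{j+1}$. By maximality, $\varepsilon\le\varepsilon_j/q$ on $D_{j+1}\cap\Theta$. So $D_{j+1}$ is admissible, and the construction continues with $\varepsilon_{j+1}\le\varepsilon_j/q$.

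The balls $D_j$ shrink to a point $f$, which is not in $\Theta$ because $\varepsilon_j\to0$. Let $\gamma\in\Theta$. If $\gamma\notin D_0$, then $|f-\gamma|>1\ge\varepsilon(\gamma)$. Otherwise $\gamma\in D_j\setminus D_{j+1}$ for some $j$, and
$$|f-\gamma|\ge\varepsilon_j\ge\varepsilon(\gamma),$$
with equality throughout for $\gamma=\beta_j$. Since $r(\beta_j)\to0$, the lower limit defining $c_\alpha(f)$ equals $q^{-m}$.

It remains to check that $f\notin K$. Suppose that $f=P/Q$ in lowest terms, and take $g\in\Gamma$ with denominator $Qz-P$. As $m>0$, we have $|f-\beta_j^\sigma|=r(\beta_j)$. Then (2.1) gives $r(g(\beta_j))=|Q|^{-2}\varepsilon_j^{-1}\to\infty$, contrary to Lemma 2.1. $\square$

## 4. An equivalent formula for $c_\alpha(f)$

From now on we use continued fractions, including the following form of Serret's theorem [12, Theorem 1]. Two irrational series lie in the same $\Gamma$-orbit if and only if some complete quotient of one is an $\mathbf F_q^\times$-multiple of some complete quotient of the other. Recall also that $a[a_0;a_1,a_2,\dots]=[aa_0;a^{-1}a_1,aa_2,\dots]$ for $a\in\mathbf F_q^\times$.

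Extend the period of $\alpha$ to a periodic sequence $(b_i)_{i\in\mathbf Z}$. Let $\mathcal U$ be the finite set of sequences $u=(u_i)_{i\in\mathbf Z}$ obtained from it by shifts, by the reversal $(u_i)\mapsto(u_{1-i})$, and by the twists $(u_i)\mapsto(a^{(-1)^{i-1}}u_i)$ with $a\in\mathbf F_q^\times$. Put
$$u^+=[0;u_1,u_2,\dots],\qquad u^-=[0;u_0,u_{-1},\dots].$$
We first record a version of Galois' theorem.

**Lemma 4.1.** *The reduced elements of $\Theta$ are the series $1/u^+$ with $u\in\mathcal U$. The conjugate of $1/u^+$ is $-u^-$.*

*Proof.* The map $z\mapsto1/(z-u_1)$ sends the pair $(1/u^+,-u^-)$ to the corresponding pair for the shifted sequence. Going round a period, we see that $\tau=1/u^+$ and $-u^-$ are the two fixed points of a nontrivial element of $\Gamma$. Being irrational, they are conjugate. Shift, reversal and twist send $\tau$ to $1/(\tau-u_1)$, $-1/\tau^\sigma$ and $a\tau$. So all the $1/u^+$ are reduced elements of $\Theta$.

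Conversely, let $\tau\in\Theta$ be reduced, with polynomial part $b$. Its next complete quotient $\tau'=1/(\tau-b)$ is reduced. It determines $\tau$, since $b$ is the polynomial part of $-1/\tau'^\sigma$. By Serret's theorem, some complete quotient of $\tau$ has the form $1/u^+$. Going backwards, so does $\tau$. $\square$

For $|x|,|y|<1$, define
$$\Phi(x,y)=\min_{u\in\mathcal U}|x-u^+|\,|y-u^-|.$$
For $f=[a_0;a_1,a_2,\dots]$, put $x_n=[0;a_{n+1},a_{n+2},\dots]$ and $y_n=[0;a_n,\dots,a_1]$. The next lemma replaces Corollary 2.4 and Lemma 3.1 of [3]. It is modelled on Perron's formula for the classical spectrum.

**Lemma 4.2.** *For $f\notin K\cup\Theta$, we have $c_\alpha(f)=\liminf_{n\to\infty}\Phi(x_n,y_n)$.*

*Proof.* The homography $g_n(z)=[a_0;a_1,\dots,a_n,z]$ lies in $\Gamma$, has its pole at $-y_n$, and sends $\varphi=1/x_n$ to $f$. For $\tau\in\Theta$, formula (2.1) gives
$$\frac{|f-g_n(\tau)|}{r(g_n(\tau))}=\frac{|\varphi-\tau|\,|y_n+\tau^\sigma|}{|\varphi|\,r(\tau)}.\tag{4.1}$$
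For $\tau=1/u^+$, the right side is $|x_n-u^+|\,|y_n-u^-|$, and $g_n(\tau)\to f$ as $n\to\infty$. By (2.2), we get $c_\alpha(f)\le\liminf\Phi(x_n,y_n)<1$.

For the reverse inequality, take $\beta\in\Theta$ with $r(\beta)$ small and $|f-\beta|<r(\beta)$. The expansions of $f$ and $\beta$ first differ at some index $n+1$, which tends to infinity as $r(\beta)\to0$. Thus $\beta=g_n(\tau)$ with $|\tau|>1$ and $|\varphi-\tau|\ge1$. It suffices to show that (4.1) is at least $\Phi(x_n,y_n)$. This is clear if $\tau$ is reduced.

Otherwise $|\tau^\sigma|\ge1$. The numerator on the right of (4.1) is then $N=|\varphi-\tau|\,|\tau^\sigma|$, which is at least as large as each of its two factors. If $r(\tau)\le1$, then
$$|\varphi|\le\max\{|\varphi-\tau|,\,r(\tau),\,|\tau^\sigma|\}\le N,$$
so (4.1) is at least $1$, contrary to the choice of $\beta$. Hence $r(\tau)>1$, and $\tau-P$ is reduced, where $P$ is the polynomial part of $\tau^\sigma$. Replacing $\tau$ by $\tau-P$ leaves the denominator unchanged and turns the numerator into $|\varphi-\tau+P|\,|y_n+\tau^\sigma-P|<N$. $\square$

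We shall often use that, for a nonconstant $a\in R$ and $|z|,|z'|<1$,
$$\Bigl|\frac1{a+z}-\frac1{a+z'}\Bigr|=\frac{|z-z'|}{|a|^2}.\tag{4.2}$$

*Proof of Theorem 1.3.* We use the closing argument familiar from hyperbolic dynamics. Let $c_\alpha(f)=q^{-m}$. For $|z|,|z'|<1$, write $z\equiv z'$ if $|z-z'|\le q^{-m}$. There are finitely many classes, and the maps $z\mapsto1/(a+z)$ respect this relation by (4.2). If $\Phi(x,y)\ge q^{-m}$, then all the factors $|x-u^+|$ and $|y-u^-|$ exceed $q^{-m}$. In that case $\Phi(x,y)$ is unchanged when $x$ and $y$ move within their classes.

By Lemma 4.2 and the pigeonhole principle, there are $n,p\ge1$ such that $x_n\equiv x_{n+p}$, $y_n\equiv y_{n+p}$, and $\Phi(x_j,y_j)\ge q^{-m}$ for all $j\ge n$, with equality for $j=n$. Consider the quadratic series
$$f'=[a_0;a_1,\dots,a_n,\overline{a_{n+1},\dots,a_{n+p}}]$$
and its sequences $x'_j$, $y'_j$. We claim that
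$$x'_{j+kp}\equiv x_j,\qquad y'_{j+kp}\equiv y_j\qquad(n\le j\le n+p,\ k\ge0).$$
The second relation follows by induction from $y'_n=y_n$, using $y_{j+1}=1/(a_{j+1}+y_j)$. For the first, the contraction $z\mapsto[0;a_{n+1},\dots,a_{n+p}+z]$ sends $x_{n+p}$ to $x_n$. So it preserves their common class, which therefore contains its fixed point $x'_{n+p}$. We conclude with $x_{j-1}=1/(a_j+x_j)$.

Thus $\Phi(x'_j,y'_j)\ge q^{-m}$ for all $j\ge n$, with equality infinitely often. In particular, none of these $x'_j$ is a $u^+$, so $f'\notin\Theta$ by Serret's theorem. Lemma 4.2 gives $c_\alpha(f')=q^{-m}$. $\square$

## 5. Hurwitz constants and gaps in the spectra

We regard nonconstant polynomials as letters, and call a letter *linear* if it has degree one. Each explicit series $f$ below has infinitely many partial quotients of a degree which does not occur in the period of $\alpha$. By Serret's theorem, it lies outside $\Theta$. The idea of forming a period by concatenating all words of a given kind is taken from [3].

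*Proof of Theorem 1.2.* If all the $b_i$ are linear, take $f=[0;\overline{Y^2}]$. If none is, take $f=[0;\overline Y]$. In both cases $|x_n-u^+|=|y_n-u^-|=q^{-1}$ for all $u\in\mathcal U$ and $n\ge1$, so $c_\alpha(f)=q^{-2}$.

Suppose now that both kinds of letters occur. The coefficient of $Y^{-1}$ in $u^+$ then takes every value in $\mathbf F_q$: it is zero when $u_1$ is not linear, and the twists of a linear $u_1$ give all the other values. So every $x$ with $|x|<1$ is within $q^{-2}$ of some $u^+$. Since $|y-u^-|\le q^{-1}$, we have $\Phi\le q^{-3}$ everywhere. $\square$

*Proof of Theorem 1.4.* Let the period of $\alpha$ be the concatenation of all the words $(w,Y)$, where $w$ runs over the words of total degree $m-1$. Every letter has degree less than $m$, and two consecutive letters have total degree at most $m$. Hence
$$c_\alpha([0;\overline{Y^m}])=\min_{u\in\mathcal U}|u^+|\,|u^-|=\min_{u\in\mathcal U}|u_0u_1|^{-1}\ge q^{-m}.$$

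On the other hand, let $x=[0;e_1,e_2,\dots]$ be irrational. Take $t\ge0$ maximal such that $\delta=\deg e_1+\dots+\deg e_t<m-1$, and put $k=m-1-\delta$. Some $u\in\mathcal U$ has $(u_1,\dots,u_{t+1})=(e_1,\dots,e_t,Y^k)$. As $\deg e_{t+1}\ge k$, formula (4.2) gives
$$|x-u^+|\le q^{-2\delta-k}\le q^{1-m}.$$
So $\Phi(x,y)\le q^{-m}$ whenever $|y|<1$, and $\mathrm{Hw}(\alpha)=q^{-m}$. $\square$

*Proof of Theorem 1.5.* Let the period of $\alpha$ be the concatenation of all the words $(w,Y+1)$, where $w$ runs over the words of $\ell$ linear letters. By a *factor* we mean a block of consecutive letters of some $u\in\mathcal U$. Every word of at most $\ell$ linear letters is a factor. No factor contains $\ell+1$ consecutive letters equal to $Y$, since any $\ell+1$ consecutive letters include a scalar multiple of $Y+1$.

Let $a\ne b$ be letters, with $b$ linear. The distance between $[0;a,\dots]$ and $[0;b,\dots]$ is $|a-b|/|ab|$. This is $q^{-2}$ if $a-b$ is constant, and $q^{-1}$ otherwise.

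Suppose that, from some point on, $f$ has at most $j$ consecutive linear partial quotients. For large $n$, compare $a_{n+i}$ with $u_i$ for $i=1,2,\dots$ and for $i=0,-1,\dots$, stopping in each direction at the first disagreement. Let $t$ be the total number of agreements. Let $e\in\{0,1,2\}$ count those of the two disagreements at which the difference is constant. By (4.2),
$$|x_n-u^+|\,|y_n-u^-|=q^{-2-2t-e}.\tag{5.1}$$
The $t+e$ partial quotients concerned are consecutive and linear, so $t+e\le j$. Therefore
$$c_\alpha(f)\ge q^{-2j-2},\tag{5.2}$$
with equality if and only if factors of length $j$ occur infinitely often in the expansion of $f$. We now go through all exponents at least $2$.

*Even exponents.* For $j\ge0$ and a factor $w$ of length $j$, the series $[0;\overline{w,Y^2}]$ gives equality in (5.2). So $q^{-2j-2}\in\mathrm{Sp}(\alpha)$.

*Exponents $2j+1$ with $1\le j\le\ell$.* If $f$ has infinitely many blocks of $j$ linear partial quotients, these blocks are factors, and (4.2) gives $c_\alpha(f)\le q^{-2j-2}$. Otherwise (5.2), with $j-1$ in place of $j$, gives $c_\alpha(f)\ge q^{-2j}$. So $q^{-2j-1}$ is a gap.

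*Exponents $2j+1$ with $j>\ell$.* Take a factor $w$ of length $j$ which ends with $\ell$ letters $Y$ followed by $Y+1$. Changing its last letter to $Y$ gives a word $w'$ which is not a factor. For $f=[0;\overline{w',Y^2}]$, the inequality (5.2) is therefore strict. Aligning $w'$ with $w$ gives $t=j-1$ and $e=1$ in (5.1). Hence $c_\alpha(f)=q^{-2j-1}$. $\square$

## References

[1] A. Broise-Alamichel, J. Parkkonen and F. Paulin, *Equidistribution and counting under equilibrium states in negative curvature and trees. Applications to non-Archimedean Diophantine approximation*, arXiv:1612.06717.

[2] Y. Bugeaud, *On the quadratic Lagrange spectrum*, Math. Z. 276 (2014), 985–999.

[3] Y. Bugeaud, *Nonarchimedean quadratic Lagrange spectra and continued fractions in power series fields*, Fund. Math. 247 (2019), 171–189; arXiv:1804.03566.

[4] T. W. Cusick and M. E. Flahive, *The Markoff and Lagrange Spectra*, Math. Surveys Monogr. 30, Amer. Math. Soc., 1989.

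[5] M. Hall, *On the sum and product of continued fractions*, Ann. of Math. 48 (1947), 966–993.

[6] S. Hersonsky and F. Paulin, *On the almost sure spiraling of geodesics in negatively curved manifolds*, J. Differential Geom. 85 (2010), 271–314.

[7] X. Lin, *Quadratic Lagrange spectrum: I*, arXiv:1703.04847.

[8] J. Parkkonen and F. Paulin, *Spiraling spectra of geodesic lines in negatively curved manifolds*, Math. Z. 268 (2011), 101–142; erratum, 276 (2014), 1215–1216.

[9] J. Parkkonen and F. Paulin, *On the arithmetic of crossratios and generalised Mertens' formulas*, arXiv:1308.5500.

[10] J. Parkkonen and F. Paulin, *On the nonarchimedean quadratic Lagrange spectra*, Math. Z. 294 (2020), 1065–1084; arXiv:1801.08046.

[11] T. Pejković, *Quadratic Lagrange spectrum*, Math. Z. 283 (2016), 861–869.

[12] W. M. Schmidt, *On continued fractions and Diophantine approximation in power series fields*, Acta Arith. 95 (2000), 139–166.
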